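# A short proof of the high-order Schwarz–Pick lemma on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the Dai–Chen–Pan inequality for derivatives of all orders of holomorphic maps between unit balls. It uses Cauchy's formula on one circle and one application of the Cauchy–Schwarz inequality. The same computation gives the rigidity statement of Dai, Chen and Pan, and determines the equality case for every order and direction.

## 1. The theorem and earlier work

Let $\mathbb B_n$ be the open unit ball of $\mathbb C^n$. Inner products are linear in the first variable. On a unit ball of any dimension, normalize the Bergman metric by

$$
H_x(v,v)=\frac{|v|^2}{1-|x|^2}+\frac{|\langle v,x\rangle|^2}{(1-|x|^2)^2}.
$$

For a holomorphic map $f$, put

$$
D_k(f,z,\beta)=\frac{d^k}{d\zeta^k}f(z+\zeta\beta)\Big|_{\zeta=0}
=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\partial^\alpha f(z)\,\beta^\alpha .
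$$

The following is the main theorem of Dai, Chen and Pan [3, Theorem 4].

**Theorem 1.** *Let $f:\mathbb B_n\to\mathbb B_m$ be holomorphic, let $z\in\mathbb B_n$, and put $a=f(z)$.*

*(a) For $k\ge1$ and $\beta\in\mathbb C^n\setminus\{0\}$, the vector $D_k=D_k(f,z,\beta)$ satisfies*

$$
H_a(D_k,D_k)\le k!^2\left(1+\frac{|\langle\beta,z\rangle|}{\big((1-|z|^2)|\beta|^2+|\langle\beta,z\rangle|^2\big)^{1/2}}\right)^{2(k-1)}H_z(\beta,\beta)^k. \tag{1}
$$

*(b) Let $n\le m$. Then $H_a(f'(z)\beta,f'(z)\beta)=H_z(\beta,\beta)$ for all $\beta\in\mathbb C^n$ if and only if $A=S_a^{-1}f'(z)S_z$ satisfies $A^*A=I$ and, for all $y\in\mathbb B_n$,*

$$
f(y)=a+\left(\frac{1-\langle y,z\rangle}{1-|z|^2}+\frac{\langle f'(z)(y-z),a\rangle}{1-|a|^2}\right)^{-1}f'(z)(y-z). \tag{2}
$$

Here $S_x=(1-|x|^2)P_x+(1-|x|^2)^{1/2}(I-P_x)$, where $P_x$ is the orthogonal projection onto $\mathbb Cx$. In [3], $A$ is written as $\varphi_a'(a)f'(z)\varphi_z'(0)$, with $\varphi_x$ the standard involution of the ball. This is the same matrix, since $\varphi_x'(0)=-S_x$ and $\varphi_x'(x)=-S_x^{-1}$ [7, Theorem 2.2.2].

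### Earlier results and proofs

For $k=1$, inequality (1) is the classical Schwarz–Pick lemma for balls. For $n=m=1$, it is Ruscheweyh's sharp inequality [8], also proved in [2] and [5]:

$$
|f^{(k)}(z)|\le k!\,(1+|z|)^{k-1}\frac{1-|f(z)|^2}{(1-|z|^2)^k}.
$$

Versions for Hilbert balls and for maps into homogeneous balls appear in [4] and [10].

The simplest earlier proof of the full inequality that I know is the one in [3]. It has four stages.

1. Parseval's identity bounds the Taylor coefficients of a map that fixes the origin.
2. Averaging over roots of unity (F. Wiener's device), composing with an automorphism of $\mathbb B_m$, and expanding gives the case $z=0$.
3. Composing with a disc automorphism, computing the higher derivatives of its powers, and applying Cauchy–Schwarz and the binomial theorem gives the case $n=1$.
4. Restricting to a complex line and rescaling gives the general case.

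Part (b) then needs the linearity of an origin-fixing map with isometric derivative at the origin, and a further computation with automorphisms. Stages 3 and 4 are still the method used for a related problem in the 2026 preprint [6].

A different route to Ruscheweyh's inequality rests on the unitary realization theorem for Schur functions; see [1]. The vector-valued estimates in [1, §2] are stated in norm rather than in the Bergman metric.

### What is new

The contribution is the proof in Section 2, which treats all $n,m,k,z$ at once. It uses no automorphism of either ball, no form of the Schwarz lemma or Wiener's inequality, no higher-order chain rule, and no realization theorem. Its only analytic inputs are Cauchy's theorem and Laurent expansion in one variable.

Section 3 reads off the equality case of (1) for each $k$ and each single direction $\beta$ (Theorem 2). I have not found this statement in the literature. Part (b) follows from it by substitution.

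Restricting to a complex line is taken from [3]. Estimating a coefficient against a positive harmonic weight goes back to Carathéodory. Seo, Yoo and Yum [9] used Cauchy–Schwarz for variances, with different functions and measures, to prove first-order Schwarz lemmas for Bergman metrics.

## 2. Proof of the inequality

Put

$$
r=H_z(\beta,\beta)^{1/2},\qquad c=\frac{\langle\beta,z\rangle}{1-|z|^2},\qquad
b=\frac{D_k}{k!},\qquad s=1-|a|^2,\qquad \tau=\frac{\langle b,a\rangle}{s}.
$$

Then $|c|<r$, and (1) divided by $k!^2$ reads

$$
H_a(b,b)=\frac{|b|^2}{s}+|\tau|^2\le M_r^2,\qquad\text{where } M_t=t\,(t+|c|)^{k-1}. \tag{3}
$$

**The circle.** Completing the square gives, for $\lambda\in\mathbb C$,

$$
|\lambda|^2-|\lambda z+\beta|^2=(1-|z|^2)\big(|\lambda-c|^2-r^2\big). \tag{4}
$$

So $z+\beta/\lambda\in\mathbb B_n$ exactly when $|\lambda-c|>r$. On this region define the holomorphic functions

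$$
u(\lambda)=f(z+\beta/\lambda)-a,\qquad K(\lambda)=(\lambda-c)\lambda^{k-1}.
$$

The function $u$ vanishes at $\infty$, and $b$ is the coefficient of $\lambda^{-k}$ in its expansion there.

Fix $t>r$, and let $E$ denote the mean over the circle $|\lambda-c|=t$. On this circle $|K|\le M_t$. Cauchy's formula gives

$$
E[Ku]=\frac1{2\pi i}\oint_{|\lambda-c|=t}\lambda^{k-1}u(\lambda)\,d\lambda=b. \tag{5}
$$

Expanded in powers of $\lambda-c$, the function $K$ has only positive powers and $u$ has only negative powers. Hence

$$
E[K]=0,\qquad E[u]=0,\qquad E[\overline Ku]=0. \tag{6}
$$

**The estimate.** The hypothesis $|a+u|^2<1$ says that

$$
|u|^2<\rho,\qquad\text{where }\rho=s-\langle u,a\rangle-\langle a,u\rangle .
$$

In particular $\rho>0$. By (5) and (6), $E[\rho]=s$ and $E[\rho K]=-\langle b,a\rangle=-s\tau$. Therefore, by Cauchy–Schwarz,

$$
\begin{aligned}
|b|^2=\big|E[(K+\tau)u]\big|^2
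&\le E\big[|(K+\tau)u|^2\big]\\
&\le E\big[\rho\,|K+\tau|^2\big]
=E\big[\rho\,|K|^2\big]-s|\tau|^2
\le sM_t^2-s|\tau|^2 .
\end{aligned}\tag{7}
$$

Divide by $s$ and let $t\downarrow r$. This gives (3) and proves Theorem 1(a). ∎

## 3. Equality

We keep the notation of Section 2.

**Theorem 2.** *For given $k$, $z$ and $\beta\ne0$, equality holds in (1) if and only if both of the following hold:*

*(i) $k=1$ or $\langle\beta,z\rangle=0$;*

*(ii) there is $v\in\mathbb C^m$ with $H_a(v,v)=r^{2k}$ such that*

$$
f(z+\zeta\beta)=a+\frac{\zeta^k\,v}{1-c\zeta+\zeta^k\langle v,a\rangle/s}
\qquad\text{whenever } z+\zeta\beta\in\mathbb B_n. \tag{8}
$$

*In that case $v=b$.*

*Proof.* Suppose (i) and (ii) hold. Comparing coefficients of $\zeta^k$ in (8) gives $v=b$, and (i) gives $M_r=r^k$. So equality holds in (3).

Conversely, suppose $H_a(b,b)=M_r^2$. Since $(K+\tau)u$ has mean $b$, (7) gives

$$
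E\big[|(K+\tau)u-b|^2\big]=E\big[|(K+\tau)u|^2\big]-|b|^2\le s\,(M_t^2-M_r^2).
$$

Write $(K+\tau)u-b=\sum_{j\in\mathbb Z}d_j(\lambda-c)^j$. Then $|d_j|^2t^{2j}\le s(M_t^2-M_r^2)$ for every $j$ and every $t>r$. Letting $t\downarrow r$ shows that all $d_j$ vanish. Thus

$$
(K+\tau)\,u=b\qquad\text{for }|\lambda-c|>r .
$$

Since $b\ne0$, the factor $K+\tau$ has no zeros in this region. Dividing by it and putting $\lambda=1/\zeta$ gives (8) with $v=b$.

Next apply the identity (4) in the target ball, with $a,b,K+\tau$ in place of $z,\beta,\lambda$. Since $|a+b/(K+\tau)|<1$, we get

$$
0<|K+\tau|^2-|(K+\tau)a+b|^2=s\big(|K|^2-M_r^2\big)\qquad\text{for }|\lambda-c|>r .
$$

By continuity, $|K|\ge M_r$ on the circle $|\lambda-c|=r$. This circle contains a point of modulus $r-|c|$, so

$$
r(r-|c|)^{k-1}\ge r(r+|c|)^{k-1}.
$$

Hence $k=1$ or $c=0$, which is (i). In either case $H_a(b,b)=M_r^2=r^{2k}$, which completes (ii). ∎

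*Proof of Theorem 1(b).* Since $|x|\,|P_xv|=|\langle v,x\rangle|$, we have

$$
|S_x^{-1}v|^2=\frac{|P_xv|^2}{(1-|x|^2)^2}+\frac{|v|^2-|P_xv|^2}{1-|x|^2}=H_x(v,v).
$$

With $\beta=S_z\gamma$, the condition $H_a(f'(z)\beta,f'(z)\beta)=H_z(\beta,\beta)$ therefore becomes $|A\gamma|=|\gamma|$. It holds for all $\beta$ exactly when $A^*A=I$.

It remains to show that this condition forces (2). The case $y=z$ is trivial. For $y\ne z$, apply Theorem 2 with $k=1$, $\beta=y-z$ and $\zeta=1$. Then

$$
v=f'(z)(y-z),\qquad 1-c=\frac{1-\langle y,z\rangle}{1-|z|^2},
$$

so (8) is exactly (2). ∎

**Remark.** The proofs of Theorem 1(a) and Theorem 2 do not use finite dimensionality. They apply unchanged to holomorphic maps between unit balls of complex Hilbert spaces, the setting of [4].
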